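# Cylindric P-partitions and irreducible modular representations for multiples of minuscule weights

Claude

*Autonomous unpublished manuscript*

## Abstract

Let λ be a minuscule weight of a simply laced simple algebraic group. The stackwise vectors of Strayer and Proctor, indexed by the P-partitions bounded by m, form an integral basis of the Weyl module V(mλ). We study the irreducible quotient L(mλ) of this module in characteristic p. Suppose that p − m is a positive multiple of a constant c attached to the minuscule poset P. We show that the stackwise vectors of the "cylindric" P-partitions then form a basis of L(mλ), and we give explicit matrices for the Chevalley generators. From this we determine the character of L(mλ) for every minuscule λ, every m and every prime p. For m < p a single rule gives the answer, except for two modules of type E₇, which we compute separately.

## 1 Introduction

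A minuscule representation V(λ) has a basis indexed by the order ideals of a minuscule poset P [Pr]. Seshadri [Ses] showed that V(mλ) has a weight basis indexed by m-multichains of ideals, or equivalently by P-partitions bounded by m. Strayer, in joint work with Proctor, gave a combinatorial version over the integers [Str, Thm. 9.5]. In the notation of Section 2 it reads as follows.

**Theorem 1.1** (Seshadri; Strayer–Proctor). *The stackwise vectors F_ψ v₀, for the P-partitions ψ bounded by m, form a basis of V(mλ). They span over ℤ the lattice generated from the highest weight vector v₀ by divided powers.*

This lattice can be reduced modulo a prime p. The result is the Weyl module, which need not be irreducible. We ask which stackwise vectors are needed for its irreducible quotient L(mλ), and what the character of L(mλ) is.

Theorem 4.2 answers the first question when p = m + jc for some j ≥ 1. Here c is 1 in type A, 2 for the spin weights, n − 2 for the vector weight of Dₙ, 3 for E₆ and 4 for E₇. The statement and proof are independent of Lie type, given a few elementary properties of P.

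Our main result, Theorem 7.1, answers the second question for all m < p, and hence for all m by Steinberg's tensor product theorem. It has no restriction on the prime. Above a small bound on p (in type E₇, for p ≥ 11) it says that

$$\operatorname{ch}L(m\lambda)=\sum_{w\in W/W_\lambda}w\Big(e^{p\lambda}\operatorname{ch}L_{\mathbb C}\big((m-p)\lambda\big)\Big).$$

Here L_ℂ((m−p)λ) is an infinite dimensional irreducible module in characteristic zero. Its character is an explicit generating function for P-partitions.

Several families were known, by methods that depend on the type. Mathieu and Papadopoulo [MP] treated type A using Howe duality and the modular Verlinde formula, and Foulle [Fou] carried that method to other classical groups. Arslan and Sin [AS] treated the vector weight of Dₙ, and Sin [Si1, Si2] treated E₆, using the Jantzen sum formula. I know of no earlier solution for E₇, and of no earlier uniform basis or uniform formula.

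All irreducible characters can be computed in principle from p-Kazhdan–Lusztig polynomials [RW, Sob]. For large p one expects the displayed formula to follow from that theory as well; compare [BDHN]. Our proof does not use it, and it covers the primes below the Coxeter number.

Three ingredients have close precedents. The formulas of Section 3 are of the kind familiar from Yangians [NT, GKLO], and matrices for E₆ and E₇ in characteristic zero appear in [DDW]. Lemma 5.1 is a P-partition form of a theorem of Faraut and Korányi [FK]. Section 6 adapts Jantzen's translation functors [Jan].

Section 2 contains the definitions and Section 3 constructs an orthonormal basis of V(mλ). Section 4 reduces it modulo p and proves the basis theorem. Sections 5 and 6 prepare the main result, which is proved in Section 7. Section 8 gives consequences.

## 2 Basic combinatorial definitions

Let 𝔤 be a simply laced simple Lie algebra with Dynkin diagram Γ, numbered as in Bourbaki. Normalize the roots by (α,α) = 2 and fix a Chevalley basis E_α, F_α, H_i. Let G be the simply connected group of the same type over an algebraically closed field of characteristic p. For any integral weight μ, let χ(μ) be the expression in Weyl's character formula. Fix a minuscule weight λ = ω_o, with stabilizer W_λ in the Weyl group W, and put V = V(λ).

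Let P be the corresponding Γ-colored minuscule poset. Write α_x for the simple root that colors x. We orient P so that an ideal I corresponds to the weight λ − Σ_{x∈I} α_x of V. We write x → y when y covers x. The coloring has the following properties [Str, §2].

- Elements in a covering relation have adjacent colors.
- Elements with equal or adjacent colors are comparable.
- Exactly two elements with color adjacent to i lie between consecutive elements of color i.
- At most one such element lies below the least element of color i, and at most one lies above the greatest.

The poset P is graded, and we give its least element rank 1. Elements of one color have ranks of the same parity. We adjoin 0̂ below P and 1̂ above P, extending the rank function rk. Let z₁ < ⋯ < z_r be the elements of color o, so z₁ is the least element of P. Up to diagram automorphisms the cases are these.

| Type, λ | P | r | c |
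|---|---|---|---|
| A_{n−1}, ω_a | rectangle [a] × [n−a] | min(a, n−a) | 1 |
| Dₙ, ωₙ | {(a,b) : 1 ≤ a ≤ b ≤ n−1} | ⌊n/2⌋ | 2 |
| Dₙ, ω₁ | double tailed diamond | 2 | n−2 |
| E₆, ω₁ | 16 elements | 2 | 3 |
| E₇, ω₇ | 27 elements | 3 | 4 |

The first two posets are colored by diagonals, except that the main diagonal of the second alternates between the two spin colors. For the other three, the colors in successive ranks are listed below. The covers are the pairs of adjacent colors in consecutive ranks.

- Dₙ: 1 / 2 / ⋯ / n−2 / n−1, n / n−2 / ⋯ / 1.
- E₆: 1 / 3 / 4 / 2,5 / 4,6 / 3,5 / 1,4 / 2,3 / 4 / 5 / 6.
- E₇: 7 / 6 / 5 / 4 / 2,3 / 1,4 / 3,5 / 4,6 / 2,5,7 / 4,6 / 3,5 / 1,4 / 2,3 / 4 / 5 / 6 / 7.

Fix an integer j ≥ 1. Let Tx be the element with the same color as x and with rank rk x + 2jc, if there is one. This shift reflects the periodicity of Green's full heaps [Gr]. We need three facts.

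- **(T1)** If x and y have the same color and rk y ≥ rk x + 2jc, then Tx exists.
- **(T2)** Let x → y in P. If Ty exists, then so does Tx. If Tx exists and is not the greatest element of its color, then Ty exists. When both exist, Tx → Ty.
- **(T3)** We have rk z_t = 1 + 2c(t−1). The ideal generated by z_t has t + ct(t−1) elements.

Fact (T3), and the case j = 1 of (T1) and (T2), can be read from the descriptions above. The case of general j follows by iteration.

A *P-partition* is an order reversing map ψ : P → ℤ_{≥0}. Let 𝒜(m) be the set of those bounded by m. For ψ ∈ 𝒜(m) put ψ(0̂) = m and ψ(1̂) = 0, and define

$$\alpha_\psi=\sum_{x\in P}\psi(x)\alpha_x,\qquad \operatorname{wt}\psi=m\lambda-\alpha_\psi .$$

The *depth* of ψ is Σ_{x∈P} ψ(x). We write ψ ± x for the result of changing the value at x by ±1. We call x *addable* if ψ + x ∈ 𝒜(m), and *removable* if ψ − x ∈ 𝒜(m).

Fix a linear extension x₁, …, x_N of P, with colors i₁, …, i_N. The *stackwise operator* of ψ is the product of divided powers

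$$F_\psi=F_{i_N}^{(\psi(x_N))}\cdots F_{i_1}^{(\psi(x_1))}.$$

**Definition 2.1.** A P-partition ψ ∈ 𝒜(m) is *j-cylindric* if ψ(x) = m or ψ(Tx) = 0 whenever Tx exists.

The name comes from the cylindric partitions of [GK]. By (T2) the domain of T is an ideal. It is empty if j ≥ r, and then every ψ is j-cylindric. If j < r, the least element of the image of T is Tz₁ = z_{j+1}.

**Example 2.2.** Let P = [2] × [2], m = 2 and j = 1. Of the 20 elements of 𝒜(2), only the constant function 1 is not cylindric. Accordingly, the SL₄-module L(2ω₂) has dimension 19 in characteristic 3.

## 3 An orthonormal basis in characteristic zero

Fix ψ ∈ 𝒜(m) and a color i. To each x of color i we assign elements x⁻ → x → x⁺ of P ∪ {0̂, 1̂}.

For the least x of color i, let x⁻ be its unique lower cover. For the greatest, let x⁺ be its unique upper cover. For consecutive x < x′, let x⁺ and x′⁻ be the two elements of adjacent color between them. If these two are comparable, x⁺ is the smaller. If not, both cover x and are covered by x′, and we name them so that ψ(x⁺) ≥ ψ(x′⁻).

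The covers x⁻ → x and x → x⁺ are the *links* of color i. Their *levels* are rk x − 1 and rk x + 1. A link y → y′ of level ℓ has *endpoints* ℓ − 2ψ(y) ≤ ℓ − 2ψ(y′), and it is *active* if these differ.

As we list the links from bottom to top, the levels weakly increase and the values of ψ weakly decrease. So the endpoints weakly increase, and they all have the same parity. The element x is addable exactly when x⁻ → x is active. It is removable exactly when x → x⁺ is active.

Put a(y) = rk y − 2ψ(y) and u_x = a(x) − 1. Define

$$\Xi_i^\psi(u)=\prod_{x\text{ of color }i}\frac{u-a(x^-)}{u-a(x)+1}\cdot\frac{u-a(x^+)}{u-a(x)-1}.$$

Each link contributes one factor, whose zero and pole are its endpoints. Inactive links contribute 1. The poles of Ξ_i^ψ are therefore simple, and they lie at u_x for addable x and at a(x) + 1 for removable x.

For addable x of color i, put

$$b(\psi,x)=\tfrac12\operatorname{Res}_{u=u_x}\Xi_i^\psi(u).$$

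The point u_x lies strictly above a(x⁻) and the endpoints of all earlier links, and strictly below the endpoints of all later links. Hence b(ψ,x) is a positive rational number.

**Proposition 3.1.** *The module V(mλ) has a basis {v_ψ : ψ ∈ 𝒜(m)}, orthonormal for the contravariant form, in which v_ψ has weight wt ψ and*

$$F_iv_\psi=\sum_{x\text{ addable of color }i}\sqrt{b(\psi,x)}\;v_{\psi+x}.\tag{3.1}$$

*The matrix of E_i is the transpose of that of F_i.*

*Proof.* Define operators E_i, F_i, H_i by these rules. For an addable x and any color i, put A = (α_i, α_x). The definition gives

$$\Xi_i^{\psi+x}(u)=\Xi_i^\psi(u)\,\frac{u-u_x-A}{u-u_x+A}.\tag{3.2}$$

If x has color i, the residue of Ξ_i^{ψ+x} at u_x is thus −2b(ψ,x). If x ≠ y are both addable, (3.2) gives

$$b(\psi+x,y)\,b(\psi+y,x)=b(\psi,x)\,b(\psi,y).\tag{3.3}$$

For a polynomial g, let F_i^g be the operator (3.1) with the term for x multiplied by g(u_x). Then for all colors i and l,

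$$[E_l,F_i^g]\,v_\psi=\delta_{il}\cdot\tfrac12\Big(\sum\operatorname{Res}\,g(u)\,\Xi_i^\psi(u)\Big)v_\psi,\tag{3.4}$$

where the sum is over the finite poles. Indeed, 𝒜(m) is closed under pointwise minimum and maximum, so the off-diagonal terms occur in pairs, and these cancel by (3.3). The diagonal terms are the residues.

Now put

$$h_i=(\operatorname{wt}\psi,\alpha_i),\qquad d_i(\psi)=\sum_{x\text{ of color }i}\psi(x)\big(m+\operatorname{rk}x-\psi(x)\big).$$

Adding an element x of color i increases d_i by u_x + m. We claim that

$$\log\Xi_i^\psi(u)=\frac{2h_i}{u}-\frac{2mh_i+2\sum_l(\alpha_i,\alpha_l)\,d_l(\psi)}{u^2}+O(u^{-3}).\tag{3.5}$$

This holds for ψ = 0, where Ξ_o = (u + 2m)/u and the other Ξ_i equal 1. When x is added, both sides change by −2A/u − 2Au_x/u² + O(u⁻³). This proves the claim.

Taking g = 1 in (3.4) gives [E_l, F_i] = δ_{il}H_i. The Serre relations then hold automatically, since the space is finite dimensional. The vector v₀ generates a copy of V(mλ), which is the whole space by the dimension count in Theorem 1.1. □

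The next result lets us separate basis vectors by integral operators.

**Proposition 3.2.** *The element C_i = Σ_{α>0} (ω_i, α) F_αE_α acts on v_ψ by the integer d_i(ψ).*

*Proof.* Let D_i be the diagonal operator with eigenvalues d_i(ψ). We show that both families X_i = C_i and X_i = D_i satisfy

$$[X_i,E_l]=[X_i,F_l]=0\quad(l\ne i),\qquad [E_i,[X_i,F_i]]=H_i^2-\sum_l(\alpha_i,\alpha_l)X_l.\tag{3.6}$$

For D_i the first relations are clear. The last follows from (3.4) and (3.5), because [D_i, F_i] = F_i^{u+m}.

For C_i, fix a color l. Each positive root other than α_l is either orthogonal to α_l or lies in a pair {β, β + α_l}. The elements F_αE_α with α orthogonal to α_l commute with E_l and F_l. So do the sums F_βE_β + F_{β+α_l}E_{β+α_l}. This gives the first relations.

Now take l = i and put Z = Σ (F_{β+α_i}E_{β+α_i} − F_βE_β), summed over the pairs. Each summand is a zero weight vector of a three dimensional 𝔰𝔩₂-module, so [E_i, [F_i, Z]] = 2Z. The element C_i − F_iE_i − Z/2 commutes with E_i and F_i. Hence

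$$[E_i,[C_i,F_i]]=H_i^2-2F_iE_i-Z.$$

Since Σ_l (α_i, α_l)C_l = 2F_iE_i + Z, this proves (3.6).

Let Y_i = C_i − D_i. Every Y_i kills v₀. Suppose that they all vanish in depths at most d, and let v have depth d. For l ≠ i we have Y_iF_lv = F_lY_iv = 0. By (3.6) and the inductive hypothesis, every E_l kills Y_iF_iv = [Y_i, F_i]v. This vector has positive depth in an irreducible module, so it is zero. Thus all the Y_i vanish in depth d + 1. □

## 4 The cylindric basis theorem

In this section p = m + jc is prime, with m, j ≥ 1, and "cylindric" means j-cylindric.

**Lemma 4.1.** *Let p be odd, let ψ be cylindric, and let x be addable.*

*(a) If x′ ≠ x is addable and has the same color as x, then u_x ≢ u_{x′} (mod p).*

*(b) The number b(ψ,x) lies in ℤ_{(p)}. It is a unit if and only if ψ + x is cylindric.*

*Proof.* We bound the distance from u_x to the other endpoints of active links of its color. Note that ψ is positive at every element below an addable element.

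The link x⁻ → x itself satisfies 0 < u_x − a(x⁻) ≤ 2m < 2p.

Consider a later active link, attached to an element x′ ≥ x. Since ψ(x) < m, we have ψ(Tx) = 0 if Tx exists.

- If the link is x′ → x′⁺, then ψ(x′) > 0. So (T1) gives rk x′ ≤ rk x + 2jc − 2.
- If the link is x′⁻ → x′, then x′ is addable. So (T1) gives rk x′ ≤ rk x + 2jc.

In both cases the level is at most rk x − 1 + 2jc. The endpoints are then at most u_x + 2ψ(x) + 2jc, which is less than u_x + 2p.

Next consider an earlier active link, attached to an element z < x.

- Suppose the link is z → z⁺, so ψ(z⁺) < m. If rk x ≥ rk z + 2jc + 2, then Tz⁺ exists by (T1) and (T2). It lies below x and has value 0, which is impossible. So rk x ≤ rk z + 2jc, and both endpoints exceed u_x − 2p.
- Suppose the link is z⁻ → z, so ψ(z) < m. Then Tz cannot lie strictly below x, so again rk x ≤ rk z + 2jc. Hence a(z⁻) ≥ u_x − 2p, and the other endpoint is larger. Equality holds exactly when x = Tz, ψ(x) = 0 and ψ(z⁻) = m.

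All the distances in question are nonzero even integers. So they are prime to p, except in this equality case, which puts a factor 2p in the numerator of b(ψ,x). This proves (a) and the first assertion of (b).

Finally, ψ + x fails to be cylindric exactly when x = Tz for some z with ψ(z) < m. The equality case implies this. Conversely, suppose it holds. Then ψ(x) = 0 because ψ is cylindric. Also ψ(z⁻) = m: either z⁻ = 0̂, or Tz⁻ exists by (T2), lies below x and has positive value. So we are in the equality case. □

**Theorem 4.2.** *Let p = m + jc with m, j ≥ 1.*

*(a) The module L(mλ) has an orthonormal basis {v_ψ} indexed by the j-cylindric ψ ∈ 𝒜(m). The generators act by the reductions of the matrices of Proposition 3.1, with the non-cylindric indices deleted.*

*(b) The stackwise vectors F_ψv₀ with ψ j-cylindric also form a basis of L(mλ).*

*Proof.* If m = 1, every ψ is cylindric and V stays irreducible. So assume m ≥ 2, which makes p odd.

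Choose a number field containing all the square roots in (3.1), and let 𝒪 be its valuation ring at a prime over p. Let Δ be the 𝒪-lattice generated from v₀ by divided powers. The contravariant form is 𝒪-valued on Δ, and L(mλ) is the quotient of the reduction of Δ by the radical of the reduced form.

Suppose that ψ is cylindric and v_ψ ∈ Δ. The operator C_i preserves Δ. By Proposition 3.2, its eigenvalues on the summands of (3.1) are d_i(ψ) + u_x + m. These are distinct modulo p by Lemma 4.1(a). Lagrange interpolation therefore shows that each summand

$$y(\psi,x)=\sqrt{b(\psi,x)}\;v_{\psi+x}$$

lies in Δ. If ψ + x is cylindric, Lemma 4.1(b) gives v_{ψ+x} ∈ Δ.

A nonzero cylindric P-partition stays cylindric when we subtract 1 at a maximal element of its support. By induction, v_ψ ∈ Δ for all cylindric ψ. These vectors are orthonormal, so their images in L(mλ) are linearly independent.

We prove spanning by induction on depth. Since F_i^{m+1} = 0 and m < p, the F_i generate L(mλ) from v₀. So if the cylindric vectors span depth d, the vectors y(ψ,x) with ψ cylindric of depth d span depth d + 1.

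Suppose ψ + x is not cylindric. The pairing of y(ψ,x) with any such y(ψ′,x′) is either 0 or √(b(ψ,x)b(ψ′,x′)). It reduces to zero by Lemma 4.1(b). So y(ψ,x) vanishes in L(mλ). This proves (a).

For (b), apply the factors of F_ψ in order, using (a). Suppose that before the factor belonging to x_s is applied, all the indices that occur are supported on the ideal {x₁, …, x_{s−1}}. That factor can raise a value only at x_s or at a lower element of the same color, so the support condition persists. It follows that F_ψv₀ is a multiple of v_ψ plus a combination of vectors v_φ with Σ φ(x) rk x < Σ ψ(x) rk x.

The multiple of v_ψ comes from filling in the values of ψ in the order of the linear extension. Each intermediate P-partition is cylindric, because z precedes Tz. The coefficient is thus nonzero by Lemma 4.1(b), and (b) follows by triangularity. □

## 5 Character identities

For j ≥ 1 and 1 ≤ k ≤ c, define

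$$f_{j,k}=\sum_{\psi(z_{j+1})<k}e^{-\alpha_\psi}.$$

The sum is over P-partitions with no upper bound, and the condition is omitted if j ≥ r. This series is a rational function, since it enumerates the lattice points of a rational polyhedron. Let L_ℂ(μ) be the irreducible 𝔤-module of highest weight μ.

**Lemma 5.1.** *If s = k − 1 − jc, then ch L_ℂ(sλ) = e^{sλ} f_{j,k}.*

*Proof.* Put

$$\pi(\psi)=\prod_{t=1}^r\ \prod_{n=0}^{\psi(z_t)-1}\big(m+(t-1)c-n\big).$$

The parameter m enters the functions Ξ_i^ψ only through the factor u − a(0̂) = u + 2m of Ξ_o^ψ. By (T3), we get b(ψ,x) = b₀(ψ,x) π(ψ+x)/π(ψ) with b₀ independent of m.

Use the basis e_ψ = π(ψ)^{1/2} v_ψ. In it the F_i have entries independent of m, the E_i have entries polynomial in m, and (e_ψ, e_ψ) = π(ψ).

Each relation of 𝔤 holds on a given e_ψ for all large m, so it also holds for m = s. We obtain a module with basis indexed by all P-partitions. It is generated by e₀, since the F_i do not depend on m. Its irreducible quotient L_ℂ(sλ) has as a basis the e_ψ with π(ψ) ≠ 0.

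At m = s, a factor of π(ψ) vanishes when n = k − 1 + (t−1−j)c. Since k ≤ c and ψ is order reversing, such a factor occurs exactly when ψ(z_{j+1}) ≥ k. □

The module L_ℂ(sλ) lies in the parabolic category 𝒪 for the Levi subalgebra with simple roots α_i, i ≠ o. In particular f_{j,k} is W_λ-invariant, and we can define

$$X(m;j,k)=\sum_{w\in W/W_\lambda}w\big(e^{m\lambda}f_{j,k}\big).$$

Every character in that category is a finite integer combination of characters of parabolic Verma modules M(ν). Weyl's formula gives

$$\sum_{w\in W/W_\lambda}w\big(e^{n\lambda}\operatorname{ch}M(\nu)\big)=\chi(\nu+n\lambda)\qquad(n\in\mathbb Z).\tag{5.1}$$

So X(m;j,k) is a finite integer combination of Weyl characters.

**Lemma 5.2.** *For all m, j ≥ 1, the sum of e^{wt ψ} over the j-cylindric ψ ∈ 𝒜(m) equals X(m;j,1). In particular, X(m;j,k) = χ(mλ) when j ≥ r.*

*Proof.* Consider the polytope of order reversing maps P → [0,1]. The j-cylindric P-partitions are the lattice points in the m-th dilate of a union of its faces. The vertices are the indicator functions of ideals. The edges join nested ideals, so every edge direction has nonzero weight.

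By inclusion–exclusion and Brion's formula [Bri], the sum therefore equals

$$\sum_{\nu\in W\lambda}e^{m\nu}g_\nu$$

for all m ≥ 1, with rational functions g_ν independent of m. The function g_λ enumerates the tangent cone at the vertex 0. That cone is defined by ψ(Tx) = 0 for all x in the domain of T. Hence g_λ = f_{j,1}.

By Theorem 4.2, the sum is W-invariant for the infinitely many m such that m + jc is prime. For w ∈ W and these m, we have Σ_ν e^{mν}(g_ν − w g_{w⁻¹ν}) = 0. After we clear denominators, the terms have disjoint supports once m is large. So each term vanishes, and g_{wλ} = w g_λ. □

## 6 Passing from m − 1 to m

We treat two settings together. Let L_n be L(nλ) in characteristic p, or L_ℂ(nλ) in characteristic zero. For μ congruent to nλ modulo the root lattice, put

$$q_n(\mu)=\tfrac12\big(|\mu+\rho|^2-|n\lambda+\rho|^2\big)\in\mathbb Z .$$

Let Ω act on a weight space of weight μ as Σ_{α>0} F_αE_α + q_n(μ). This is a normalized Casimir operator. It is a self-adjoint endomorphism of V ⊗ L_{n−1}; in characteristic p this follows by reduction from characteristic zero. It acts on a highest weight module of weight μ by q_n(μ).

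A nonzero weight vector is *singular* if all positive divided powers of the E_i kill it. Let η_t be the indicator function of the ideal generated by z_t, and put β_t = α_{η_t} and β₀ = 0.

**Lemma 6.1.** *(a) Every singular vector of V ⊗ L_{n−1} has weight nλ − β_t for some 0 ≤ t ≤ r. Moreover,*

$$q_n(n\lambda-\beta_t)=-t\big(n+(t-1)c\big).$$

*(b) Suppose that n − 1 = −jc in characteristic zero, or that n − 1 = p − jc ≥ 2 in characteristic p. Then only t ≤ j can occur.*

*(c) If Ω kills no singular vector with t ≥ 1, then the generalized kernel of Ω is isomorphic to L_n.*

*Proof.* (a) Let y be singular. Among its terms, those whose second factors have maximal weight must have singular second factors. Since L_{n−1} is irreducible, y has a nonzero term v ⊗ v₀.

For i ≠ o, the weight (n−1)λ − α_i does not occur in L_{n−1}, so E_iv = 0. The ideal corresponding to the weight of v therefore has maximal elements of color o only. It is empty or is generated by some z_t.

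We have (λ, β_t) = t, and (β_t, β_t) = 2t because λ − β_t has the same length as λ. By (T3), (ρ, β_t) = t + ct(t−1). These give the value of q_n.

(b) Exchange the roles of the two factors in the argument for (a). This gives a nonzero vector y′ ∈ L_{n−1} of weight (n−1)λ − β_t that is singular for the Levi subalgebra or subgroup. Suppose t > j.

The parabolic Verma module M((n−1)λ) is multiplicity free over the Levi subalgebra [Sch]. In characteristic zero, y′ must therefore be the image of a multiple of the Levi singular vector e_{η_t} from the proof of Lemma 5.1. That image is zero.

In characteristic p, the Weyl module has a Weyl filtration over the Levi subgroup [Mat], again with multiplicities at most one. Consider the linear forms on the weight space in question that kill the images of all F_i^{(a)} with i ≠ o and a ≥ 1. By the filtration, they form a space of dimension at most one. It contains (y′, ·), and it is spanned by the reduction of a primitive multiple of (v_{η_t}, ·).

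Now η_t is not j-cylindric, since η_t(z₁) = η_t(z_{j+1}) = 1 < n − 1. So y′ is orthogonal to the basis of Theorem 4.2(a), a contradiction.

(c) The generalized kernel N carries a nondegenerate contravariant form, and its only singular line is the highest one. So every nonzero submodule contains the submodule S generated by that line. The submodule S^⊥ does not contain the line, so it is zero. Hence N = S is irreducible. □

**Proposition 6.2.** *Let 2 ≤ m < p, and assume that*

$$p\nmid t\big(m+(t-1)c\big)\quad\text{for }1\le t\le r.\tag{6.1}$$

*(a) If ch L((m−1)λ) = χ((m−1)λ), then ch L(mλ) = χ(mλ).*

*(b) Let 2 ≤ k ≤ c and m ≡ k − 1 − jc (mod p). If ch L((m−1)λ) = X(m−1;j,k−1), then ch L(mλ) = X(m;j,k).*

*If k = 2 and m − 1 = p − jc ≥ 2, then (b) needs (6.1) only for t ≤ j.*

*Proof.* All composition factors of a Weyl module have the same value of q_m modulo p. So Lemma 6.1 gives the following rule.

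> (∗) Expand ch V · ch L((m−1)λ) in Weyl characters χ(μ). Then ch L(mλ) is the sum of the terms with q_m(μ) ≡ 0 (mod p).

(a) The product is the sum of the χ(mλ − β_t) with mλ − β_t dominant. Only t = 0 survives.

(b) Put s = k − 1 − jc, so s ≡ m (mod p). Decompose V ⊗ L_ℂ((s−1)λ) into generalized eigenspaces N_e of Ω. Each nonzero N_e contains a singular vector. So by Lemma 6.1 and (6.1), every nonzero eigenvalue e is prime to p, and N₀ = L_ℂ(sλ).

The character of N_e is a combination of the ch M(ν) with q_s(ν) = e. Multiply by e^{(m−s)λ} and apply (5.1). The resulting Weyl characters satisfy

$$q_m\big(\nu+(m-s)\lambda\big)=q_s(\nu)+(m-s)(\lambda,\nu-s\lambda)\equiv e\pmod p.$$

By Lemma 5.1, the total over all e is ch V · X(m−1;j,k−1), and the contribution of N₀ is X(m;j,k). Now (∗) proves (b). The last assertion follows from Lemma 6.1(b), applied in both characteristics. □

A few steps are covered neither by this proposition nor by Theorem 4.2. For them we use one more lemma. Write Δ(μ) ⊆ ∇(μ) for the Weyl lattice over ℤ_{(p)} and its dual lattice.

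**Lemma 6.3.** *Let N be a lattice over ℤ_{(p)} with a unimodular contravariant form and a Weyl filtration with two factors Δ(μ) and Δ(ν), where ν < μ. Let y be a primitive singular vector of weight ν, and suppose that (y,y) has p-adic valuation a ≥ 1. If a = 1, or if Δ(ν) is irreducible modulo p, then*

$$\operatorname{ch}L(\mu)=\chi(\mu)-\operatorname{ch}L(\nu).$$

*Proof.* Let A = Δ(μ) ⊂ N and K = A^⊥. Unimodularity gives isomorphisms of modules

$$A^*/A\;\cong\;N/(A+K)\;\cong\;K^*/K.$$

Here A* = ∇(μ) and K* ≅ N/A = Δ(ν). Under the latter identification, K = p^a∇(ν). So the cokernel of Δ(μ) → ∇(μ) modulo p is Δ(ν)/(p^a∇(ν) + pΔ(ν)). Under either hypothesis this is L(ν). □

**Remark 6.4.** Suppose that λ is the vector weight of Dₙ or the minuscule weight of E₇. Then V is self-dual and β_r = 2λ. Suppose also that Δ((m−1)λ) is irreducible modulo p, and that (6.1) fails only for t = r.

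Let N be the summand of V ⊗ Δ((m−1)λ) on which the eigenvalues of Ω are divisible by p. It is unimodular, with Weyl factors Δ(mλ) and Δ((m−2)λ). The norm of its primitive singular vector y of weight (m−2)λ is, up to a unit,

$$\delta=\dim V((m-1)\lambda)\big/\dim V((m-2)\lambda).$$

To see this, transpose the isometric embedding V((m−1)λ) → V ⊗ V((m−2)λ) to a map V((m−2)λ) → V ⊗ V((m−1)λ). Comparing traces shows that this map multiplies norms by δ. It sends the highest weight vector to a vector with coefficient ±1 at v_{−λ} ⊗ v₀. The coefficient of y there is a unit, by the proof of Lemma 6.1(a).

## 7 Main result

Let 1 ≤ m < p. Let j be the least integer with 1 ≤ j < r such that p divides jc + m₀ for some 1 ≤ m₀ ≤ m, if there is such an integer. Put k = m − m₀ + 1. The minimality of j, together with m < p, gives k ≤ c.

**Theorem 7.1.** *Let λ be a minuscule weight of a simply laced simple group, let p be any prime, and let 1 ≤ m < p.*

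*(a) If j does not exist, or if m₀ = 1, then ch L(mλ) = χ(mλ).*

*(b) Otherwise, except in the two cases listed in (c),*

$$\operatorname{ch}L(m\lambda)=\sum_{w\in W/W_\lambda}w\Bigg(e^{m\lambda}\sum_{\psi(z_{j+1})<k}e^{-\alpha_\psi}\Bigg),$$

*where the inner sum is over P-partitions and is read as a rational function.*

*(c) In type E₇,*

$$\operatorname{ch}L(2\omega_7)=\chi(2\omega_7)-\chi(\omega_1)\quad\text{for }p=3,$$

$$\operatorname{ch}L(6\omega_7)=\chi(6\omega_7)-\chi(4\omega_7)+\chi(2\omega_1)\quad\text{for }p=7.$$

*Proof.* The case m = 1 is clear, so let p be odd. Call m *critical* if p = m + jc for some j ≥ 1. For critical m, Theorem 4.2 and Lemma 5.2 give ch L(mλ) = X(m;j,1). Recall that X(m;j,k) = χ(mλ) when j ≥ r.

**Type A.** Here c = 1, so every m is critical.

**Spin weights.** Every odd m is critical. For m = 2, the module V(2ωₙ) is one half of the n-th exterior power of the vector representation, and it is well known to be irreducible for odd p.

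For even m ≥ 4, write p = (m−1) + 2j. For 1 ≤ t ≤ j, both t and m + 2(t−1) lie between 1 and p − 1. So the last assertion of Proposition 6.2 gives ch L(mλ) = X(m;j,2).

**E₆ and the vector weight of Dₙ.** Here r = 2, so (6.1) fails only when m ≡ −c (mod p). Let m₀ be the least nonnegative residue of −c. Proposition 6.2(a) covers all m if m₀ ≤ 1, and all m < m₀ otherwise.

Suppose m₀ ≥ 2. By Proposition 6.2(b), it remains to show that ch L(m₀λ) = X(m₀;1,1). For E₆ this holds because m₀ = p − 3 is critical. For Dₙ, Remark 6.4 applies with m = m₀ and

$$\delta=\frac{(m+n-2)(m+2n-4)}{(m+n-3)(m-1)},$$

which has positive valuation. Since Δ((m₀−2)λ) is irreducible modulo p, Lemma 6.3 gives ch L(m₀λ) = χ(m₀λ) − χ((m₀−2)λ). The P-partitions that are not 1-cylindric are those with all values in [1, m₀−1]. So this character is X(m₀;1,1) by Lemma 5.2.

**E₇ with p ≥ 11.** Condition (6.1) concerns the numbers m, 2(m+4) and 3(m+8). It fails only at m = p − 8 and m = p − 4. Both are critical, and Proposition 6.2 supplies every other step.

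**E₇ with p = 3 or 5.** The symmetric part of V ⊗ V is unimodular, with Weyl factors Δ(2λ) and Δ(ω₁). Its primitive singular vector of weight ω₁ is a signed sum of 12 orthonormal tensors. For p = 3, Lemma 6.3 gives the first formula in (c).

For p = 5, the eigenvalues 0 and −12 of Ω are distinct modulo p. So Δ(2λ) is an orthogonal summand and is irreducible modulo p. Proposition 6.2(a) then handles m = 3 and m = 4.

**E₇ with p = 7.** Proposition 6.2(a) handles m = 2, the value m = 3 is critical, and Proposition 6.2(b) handles m = 4 and m = 5. To treat m = 6, we first show that Δ(5λ) is irreducible modulo 7.

The dominant weights below 3λ are ω₆+ω₇, ω₅, ω₁+ω₇, ω₂ and ω₇. Their q₃-values are −3, −6, −14, −21 and −33. So only χ(ω₁+ω₇) and χ(ω₂) can accompany χ(3λ) in ch L(3λ).

The only non-cylindric P-partition of weight ω₁+ω₇ is η₂. There are five of weight ω₂: their value 2 occupies the lowest ℓ elements of the chain colored 7, 6, 5, 4, 3, for 1 ≤ ℓ ≤ 5, and the weight then determines the support. The weight ω₂ has multiplicity 6 in V(ω₁+ω₇). Theorem 4.2 therefore gives

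$$\operatorname{ch}L(3\lambda)=\chi(3\lambda)-\chi(\omega_1+\omega_7)+\chi(\omega_2).$$

The constituents of V ⊗ V(ω₁+ω₇), with their q₄-values, are as follows.

| ω₁+2ω₇ | ω₁+ω₆ | ω₂+ω₇ | 2ω₁ | ω₃ | 2ω₇ | ω₆ | ω₁ |
|---|---|---|---|---|---|---|---|
| −16 | −18 | −24 | −28 | −30 | −36 | −38 | −48 |

The constituents of V ⊗ V(ω₂) are ω₂+ω₇, ω₃, ω₆ and ω₁. So (∗) gives ch L(4λ) = χ(4λ) − χ(2ω₁).

The constituents of V ⊗ V(2ω₁) are 2ω₁+ω₇, ω₁+ω₂ and ω₁+ω₇, with q₅-values −32, −40 and −53. So (∗) gives ch L(5λ) = χ(5λ).

Remark 6.4 now applies with m = 6 and δ = 2785552/293930 = 616/65, which has 7-adic valuation 1. Lemma 6.3 gives ch L(6λ) = χ(6λ) − ch L(4λ). This is the second formula in (c). □

## 8 Implications

**Corollary 8.1.** *Let m = Σ m_a p^a be the base p expansion of any m ≥ 0. Then ch L(mλ) is the product of the characters ch L(m_aλ), with e^μ replaced by e^{p^aμ} in the a-th factor. Each factor is 1 or is given by Theorem 7.1.*

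*Proof.* This is Steinberg's tensor product theorem [Jan, II.3.17]. □

**Corollary 8.2.** *If p > (r−1)c and 1 ≤ m < p, then*

$$\operatorname{ch}L(m\lambda)=\sum_{w\in W/W_\lambda}w\Big(e^{p\lambda}\operatorname{ch}L_{\mathbb C}\big((m-p)\lambda\big)\Big).$$

*In particular, for fixed ℓ ≥ 1, the dimension of L((p−ℓ)λ) is given by one polynomial in p for all primes p > max(ℓ, (r−1)c).*

*Proof.* Write m − p = k − 1 − jc with j ≥ 1 and 1 ≤ k ≤ c. By Lemma 5.1, the right side is X(m;j,k).

If j ≥ r, then (r−1)c + m < p, and both sides equal χ(mλ).

If j < r, then m₀ = p − jc is positive and critical. For m₀ < n ≤ m and 1 ≤ t ≤ r, the number n + (t−1)c is less than 2p and is not congruent to p modulo c. Such an n exists only if c ≥ 2, and then t < p. So (6.1) holds at each step from m₀ to m, and Proposition 6.2(b) gives the formula.

The last assertion follows from (5.1) and Weyl's dimension formula. □

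Sin [Si1] showed that dim L((p−1)λ) is the p-rank of the oppositeness matrix of the corresponding geometry over 𝔽_p. Theorem 7.1 thus determines these ranks for all simply laced minuscule geometries and all primes.

**Remark 8.3.** Theorem 4.2 gives a stackwise basis of L(mλ) when c divides p − m. For the remaining m < p we have determined the character. Where the Weyl module is reducible, we have not identified an explicit set of stackwise vectors that forms a basis, and that question remains open.
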